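# A SHORT PROOF OF THE POISSON LIMITS FOR TWO-POINT EVOLUTIONARILY STABLE STRATEGIES OF RANDOM GAMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart, Rinott and Weiss showed that, in an $n\times n$ game with independent identically distributed payoffs, the number of evolutionarily stable strategies (ESS) with support of size 2 is asymptotically Poisson. The mean tends to infinity for light-tailed payoffs and to $1/2$ for heavy-tailed ones. We give a short proof of both results under the original hypotheses. Conditioning on one column of the game yields a single Poisson bound that serves both cases; it also improves the known error from $O(\mu_n^{-1/2})$ to $O(\mu_n^{-1})$, where $\mu_n$ is the mean. The corresponding results on the vertices of random polygons follow as well. The only outside result used is the Chen–Stein inequality.

## 1. Introduction

An *evolutionarily stable strategy* (ESS), in the sense of Maynard Smith and Price [10], is a strategy that no rare mutant can invade once the population has adopted it. A finite game may have none, so it is natural to ask how many a large random game has. Haigh [7, 8] studied this question for independent payoffs with a common distribution $F$. Hart, Rinott and Weiss [9] found the limit law of the number of *two-point* ESS, those that mix exactly two pure strategies, for two broad classes of distributions:

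- For the class $\mathcal{EF}$ of light tails (such as uniform, normal and exponential), this number is approximately Poisson, with a mean that tends to infinity.
- For the class $\mathcal{SE}$ of heavy tails (such as Pareto, Cauchy and lognormal), it converges to a Poisson distribution with mean $1/2$.

The problem is tied to that of Rényi and Sulanke [11] on the convex hull of $n$ random points in the plane. If the coordinates are independent with a symmetric distribution $F$, the expected number of vertices tends to infinity in the first case and to 4 in the second.

The proof in [9], the only one we know of, is based on the probability mass cut off by the line through two random points. The law of this mass is estimated by different methods for the two classes. For $\mathcal{SE}$ a sharp constant is needed, and it is obtained by a case analysis of the positions of the two points. For $\mathcal{EF}$ the divergence of the mean is deduced from a theorem of Haigh on exponential payoffs.

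Our proof does not use this mass. It rests on three observations.

- Given one column of the game, the possible two-point ESS that involve this column are independent. Their total probability is at most $1/r$ when the diagonal entry is the $r$th largest in the column. Since $\sum r^{-2}$ converges, this controls the second moment for every $F$.
- For heavy tails it suffices to show that, with high probability, at most one edge of the convex hull faces the upper right. The limit of the mean then follows by splitting the sample in two.
- For light tails, one half-plane through each point gives a lower bound on the mean by an elementary divergent integral.

Section 2 states the main results, Theorems 1 and 2, and proves the general Poisson bound. Section 3 concerns random polygons. The classes $\mathcal{EF}$ and $\mathcal{SE}$ are defined and treated in Sections 4 and 5. Section 6 records the sources of the ideas and adds some comments.

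## 2. Preliminaries

### 2.1. Evolutionarily stable strategies

A symmetric two-person game is given by an $n\times n$ matrix $R$, where $R(i,j)$ is the payoff to strategy $i$ against strategy $j$. Mixed strategies are probability vectors, and $R(p,q):=\sum_{i,j}p_iq_jR(i,j)$. A mixed strategy $p$ is an *ESS* if:

**[ESS1]** $R(q,p)\le R(p,p)$ for every mixed strategy $q$;

**[ESS2]** $R(q,q)<R(p,q)$ for every $q\ne p$ that gives equality in [ESS1].

We write $S_\ell^{(n)}$ for the number of ESS whose support has size $\ell$.

### 2.2. ESS of random games

From now on $n\geq 2$, and the entries of $R$ are independent with a continuous distribution function $F$. Put $G:=1-F$ and $\mu_n:=\mathbf E(S_2^{(n)})$. The law of $Z$ is denoted by $\mathcal L(Z)$, and $\|\cdot\|$ is the $l_1$-norm on measures on the integers. We prove the following two theorems of [9].

**Theorem 1.** *For $F\in\mathcal{EF}$, as $n\to\infty$:*

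(i) $\mu_n\to\infty$;

(ii) $\|\mathcal L(S_2^{(n)})-\mathrm{Poisson}(\mu_n)\|\to0$;

(iii) $\mathbf P(S_2^{(n)}\ge1)\to1$.

**Theorem 2.** *For $F\in\mathcal{SE}$, as $n\to\infty$:*

(i) $\mu_n\to1/2$;

(ii) $\|\mathcal L(S_2^{(n)})-\mathrm{Poisson}(1/2)\|\to0$;

(iii) $\mathbf P(S_2^{(n)}\ge1)\to1-e^{-1/2}$.

Let $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$ have independent $F$-distributed entries, like two columns of $R$, and put $P_k:=(X_k,Y_k)$. Since $F$ is continuous, almost surely no two of these points share a coordinate and no three are collinear. We discard the exceptional null set.

A *positive form* is a function $ax+by$ with $a,b>0$. Call $P_i$ a *positive vertex* if some positive form attains its maximum over the sample at $P_i$. Call the segment $P_iP_j$, $i\neq j$, a *positive edge* if some positive form attains its maximum at both ends. The positive vertices and edges make up the upper right boundary of the convex hull, a path from the highest point to the rightmost point. Let $V_0\equiv V_0^{(n)}$ be the number of its edges, so that it has $V_0+1$ vertices. We write

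$$i\to j\qquad\text{if }P_iP_j\text{ is a positive edge and }X_i<X_j.$$

The following characterization goes back to Haigh [7]; see also [9, Lemma 3].

**Lemma 3.** *Let $i\ne j$, and take $X$ and $Y$ to be columns $i$ and $j$ of $R$. Almost surely, the number $D_{ij}$ of ESS with support $\{i,j\}$ is the indicator of $i\to j$.*

*Proof.* If $p$ has support $\{i,j\}$, then $R(k,p)=p_iX_k+p_jY_k$. Thus [ESS1] says that the form $p_ix+p_jy$ is maximized at both $P_i$ and $P_j$. Such a $p$ exists exactly when $P_iP_j$ is a positive edge, and it is then unique.

No third point lies on this edge, so the strategies to be tested in [ESS2] are those of the form $q=p+s(e_i-e_j)$ with $s\ne0$, where $e_i,e_j$ are unit vectors. Since $R(i,p)=R(j,p)$,

$$R(q,q)-R(p,q)=s\,[R(i,q)-R(j,q)]=s^2\,[(X_i-X_j)+(Y_j-Y_i)].$$

On a positive edge the last two differences have the same sign. Hence [ESS2] holds exactly when $X_i<X_j$. □

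Thus $S_2^{(n)}=\sum_{i<j}D_{ij}$, where $D_{ij}=D_{ji}$ is a function of columns $i$ and $j$.

### 2.3. First moment

A point is the left end of at most one positive edge. The conditional probability that $P_i$ is such a left end is therefore

$$\pi_i:=\sum_{j\ne i}\mathbf P(i\to j\mid X).$$

**Lemma 4.** (i) *If $X_i$ is the $r$th largest entry of $X$, then $\pi_i\le1/r$; if $r=1$, then $\pi_i=0$.*

(ii) *$\mathbf E(V_0)=2\mu_n$ and $\mathbf P(V_0=0)=1/n$.*

(iii) *$\frac14\le\frac12\left(1-\frac1n\right)\le\mu_n\le\frac12\log n$.*

*Proof.* (i) No point exceeds a positive vertex in both coordinates. So if $P_i$ is a positive vertex, it is the highest of the $r$ rightmost points. Given $X$, this has probability $1/r$. The rightmost point is not a left end.

(ii) By Lemma 3, $2\mu_n=\sum_{i\ne j}\mathbf P(i\to j)=\mathbf E(V_0)$. Also, $V_0=0$ exactly when the rightmost point is the highest one.

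(iii) By (i) and (ii), $1-1/n\le\mathbf E(V_0)=\mathbf E(\sum_i\pi_i)\le\sum_{r=2}^n1/r\le\log n$. □

### 2.4. Second moment

Put

$$\rho_n:=\mathbf P(V_0^{(n)}\ge2).$$

The next estimate is the only one we need on the dependence among the $D_{ij}$.

**Proposition 5.** *With the sum taken over ordered triples of distinct indices,*

$$\sum_{i,j,k}\mathbf E(D_{ij}D_{ik})\le2\left(\rho_n+\frac1n\right).$$

*Proof.* Fix $i$, and let $X$ be column $i$. Given $X$, the indicators $D_{ij}$, $j\ne i$, are functions of different columns, and so they are independent. By Lemma 3 their conditional means are $\mathbf P(i\to j\mid X)$, which add up to $\pi_i$. Hence

$$\sum_{j,k}\mathbf E(D_{ij}D_{ik})\le\mathbf E(\pi_i^2).$$

If $P_i$ is the left end of a positive edge, then either $V_0\ge2$ or $P_i$ is the highest point. Therefore, for every $i$,

$$\pi_i\le\delta:=\mathbf P(V_0\ge2\mid X)+\frac1n.$$

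Together with Lemma 4(i), this gives

$$\sum_{i=1}^n\pi_i^2\le\sum_{r=1}^n\min\{\delta,1/r\}^2\le\int_0^\infty\min\{\delta,1/r\}^2\,dr=2\delta.$$

Now take expectations. □

### 2.5. Poisson approximation

We use the Chen–Stein inequality of Arratia, Goldstein and Gordon [1, Theorem 1], in the case where their term $b_3$ vanishes.

**Theorem 6** ([1]). *Let $(Z_\alpha)$ be a finite family of indicators with means $p_\alpha>0$, and put $\lambda:=\sum_\alpha p_\alpha$. For each $\alpha$, let $B_\alpha$ be a set of indices containing $\alpha$ such that $Z_\alpha$ is independent of the family $(Z_\beta)_{\beta\notin B_\alpha}$. Put*

$$b_1:=\sum_\alpha\sum_{\beta\in B_\alpha}p_\alpha p_\beta,\qquad b_2:=\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\mathbf E(Z_\alpha Z_\beta).$$

*Then $\|\mathcal L(\sum_\alpha Z_\alpha)-\mathrm{Poisson}(\lambda)\|\le2(b_1+b_2)/\lambda$.*

**Theorem 7.** *For every continuous $F$ and every $n\ge2$,*

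$$\|\mathcal L(S_2^{(n)})-\mathrm{Poisson}(\mu_n)\|\le\frac{4\rho_n}{\mu_n}+\frac{4\log n+16}{n}.$$

*Proof.* Apply Theorem 6 to the $D_{ij}$, indexed by unordered pairs. Take $B_{\{i,j\}}$ to be the $2n-3$ pairs that meet $\{i,j\}$. Each $D_{ij}$ has mean $\mu_n/\binom n2$, and $b_2$ is the sum in Proposition 5. Thus

$$b_1=\frac{(2n-3)\mu_n^2}{\binom n2}\le\frac{4\mu_n^2}{n},\qquad b_2\le2\rho_n+\frac2n.\tag{1}$$

The distance is therefore at most $4\rho_n/\mu_n+(8\mu_n+4/\mu_n)/n$, and Lemma 4(iii) finishes the proof. □

The bound tends to 0 if $\mu_n\to\infty$, and also if $\rho_n\to0$. We will see that the first happens in $\mathcal{EF}$ and the second in $\mathcal{SE}$.

## 3. The convex hull of $n$ random points in the plane

The expected number of positive vertices is $v_n:=1+2\mu_n$; we also set $v_1:=1$. By exchangeability,

$$\mathbf P(P_1\text{ is a positive vertex})=v_n/n.\tag{2}$$

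The next result turns convergence of $V_0$ in probability into convergence of its mean. Inequality (3) in its proof is an instance of Devroye's moment inequality [5].

**Proposition 8.** *For every continuous $F$, if $\rho_n\to0$, then $\mu_n\to1/2$.*

*Proof.* Split the sample into two blocks of sizes $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$, with $P_1$ in the first and $P_2$ in the second. A positive vertex of the sample is also a positive vertex of its own block, and the blocks are independent. So, by (2), the probability that $P_1$ and $P_2$ are both positive vertices is at most $(v_k/k)(v_l/l)$.

Put $w_n:=\max_{m<n}v_m$. Counting ordered pairs of positive vertices, and using $4kl\ge n(n-1)$, we get

$$\mathbf E(V_0^2)\le\mathbf E((V_0+1)V_0)\le n(n-1)\frac{v_kv_l}{kl}\le4w_n^2.\tag{3}$$

By the Cauchy–Schwarz inequality,

$$v_n\le2+\mathbf E(V_0\mathbf 1_{\{V_0\ge2\}})\le2+2w_n\sqrt{\rho_n}.\tag{4}$$

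For all large $n$ this gives $v_n\le2+w_n/2\le\max\{4,w_n\}$, so the sequence $(w_n)$ is bounded. Now (4) yields $\limsup v_n\le2$, that is, $\limsup\mu_n\le1/2$. The lower bound is in Lemma 4(iii). □

Let $V^{(n)}$ be the total number of vertices of the convex hull. Once the results of the next two sections are in hand, we also recover Theorem 10 of [9].

**Theorem 9.** *Let $F$ be symmetric about some point. As $n\to\infty$:*

(i) *$\mathbf E(V^{(n)})\to\infty$ if $F\in\mathcal{EF}$;*

(ii) *$\mathbf E(V^{(n)})\to4$ and $\mathbf P(V^{(n)}=4)\to1$ if $F\in\mathcal{SE}$.*

*Proof.* For $n\ge3$, sort the edges of the hull by the quadrant of their outward normal. This writes $V^{(n)}$ as a sum of four variables, each distributed as $V_0$ by symmetry. Hence $\mathbf E(V^{(n)})=8\mu_n$ and $\mathbf P(V^{(n)}\ne4)\le4(\rho_n+1/n)$. Part (i) follows from Proposition 10 below, and part (ii) from Propositions 12 and 8. □

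## 4. Exponential and faster decreasing tails

### 4.1. The class $\mathcal{EF}$

As in [9], a continuous distribution $F$ supported on an open interval belongs to $\mathcal{EF}$ if $g:=-\log G$ is strictly increasing and convex on that interval.

### 4.2. First moment and Poisson approximation

**Proposition 10.** *If $F\in\mathcal{EF}$, then $1+2\mu_n\ge\frac13\log\log n$ for all $n\ge3$.*

*Proof.* The variables $\xi_k:=g(X_k)$ and $\eta_k:=g(Y_k)$ are independent standard exponentials. Suppose that, for some $\theta>0$, the maximum of $\xi_k+\theta\eta_k$ is attained at $k=1$. Let $a,b>0$ be subgradients of $g$ at $X_1$ and $Y_1$. By convexity, for every $k$,

$$a(X_k-X_1)+\theta b(Y_k-Y_1)\le(\xi_k-\xi_1)+\theta(\eta_k-\eta_1)\le0,$$

so $P_1$ is a positive vertex.

Condition on $(\xi_1,\eta_1)=(x,y)$ with $x>0$ and $y>1$, and choose $\theta:=1-1/y$. Since $\mathbf P(\xi_k>s)\le e^{-s}$ for every real $s$, we have, for $k\ge2$,

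$$\mathbf P(\xi_k+\theta\eta_k>x+\theta y)\le e^{-x-\theta y}\,\mathbf E(e^{\theta\eta_k})=\frac{e^{-x-\theta y}}{1-\theta}=ye^{1-x-y}\le1.$$

So $P_1$ is a positive vertex with conditional probability at least $(1-ye^{1-x-y})^{n-1}$. By (2),

$$v_n\ge\int_1^\infty\!\!\int_0^\infty n(1-ye^{1-x-y})^{n-1}e^{-x-y}\,dx\,dy=\int_1^\infty\frac{1-(1-ye^{1-y})^n}{ey}\,dy.$$

For $1\le y\le\log n$ we have $ye^{1-y}\ge e/n$, so the last numerator is at least $1-e^{-e}>e/3$. Integrating over this range proves the claim. □

*Proof of Theorem 1.* Proposition 10 gives (i), and then Theorem 7 gives (ii). By (ii), $\mathbf P(S_2^{(n)}=0)=e^{-\mu_n}+o(1)\to0$, which is (iii). □

## 5. Slower than exponential decreasing tails

### 5.1. The class $\mathcal{SE}$

Write $x_+:=\max\{x,0\}$. As in [9], a continuous distribution $F$ supported on an interval that is unbounded above belongs to $\mathcal{SE}$ if it satisfies two conditions:

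**[SE1]** $\mathbf P((X_1)_++(Y_1)_+>t)=(2+o(1))G(t)$ as $t\to\infty$.

**[SE2]** For each $\varepsilon>0$ there are $t_0$ and $c_0>1$ such that $G(ct)>(1-\varepsilon)G(t)^c$ whenever $t>t_0$ and $1<c<c_0$.

Again let $g:=-\log G$. For large $t$ we use the scale $\gamma_t:=1/\sqrt{tg(t)}$, which was introduced in [9].

**Lemma 11.** *Let $F\in\mathcal{SE}$. As $t\to\infty$:*

(i) *$\gamma_t\to0$, $\gamma_tt\to\infty$ and $\gamma_tg(t)\to0$;*

(ii) *$\sup_{s\ge t}\,[G(s)-G((1+2\gamma_t)s)]=o(G(t))$.*

*Proof.* (i) It suffices to prove the standard fact that $g(t)=o(t)$ (cf. [3]). For $t>1$, the event in [SE1] contains the disjoint events

$$\{\max\{X_1,Y_1\}>t\}\qquad\text{and}\qquad\{t-1<X_1\le t,\ 1<Y_1\le t\}.$$

The first has probability $(2+o(1))G(t)$, so the second has probability $o(G(t))$. As $G(1)>0$, it follows that $G(t-1)-G(t)=o(G(t))$. Thus $g(t)-g(t-1)\to0$, and since $g$ is monotone, $g(t)=o(t)$.

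(ii) Fix $\varepsilon>0$ and put $c:=1+2\gamma_t$. For large $t$ and all $s\ge t$, [SE2] gives

$$G(cs)\ge(1-\varepsilon)G(s)e^{-2\gamma_tg(s)}\ge G(s)\,(1-\varepsilon-2\gamma_tg(s)).$$

The function $ze^{-z}$ decreases for $z\ge1$, so $G(s)g(s)\le G(t)g(t)$ when $t$ is large. Hence

$$G(s)-G(cs)\le G(t)\,(\varepsilon+2\gamma_tg(t)).$$

Now use (i) and let $\varepsilon\to0$. □

### 5.2. The number of positive edges

With high probability, the points far out lie close to the axes, and the largest value of each coordinate is well ahead of the second largest. These two facts leave room for only one positive edge.

**Proposition 12.** *If $F\in\mathcal{SE}$, then $\rho_n\to0$.*

*Proof.* Fix $\kappa>0$. For large $n$ choose $t$ with $G(t)=\kappa/n$, so that $t\to\infty$ with $n$. Put $\gamma:=\gamma_t<1$ and $c:=1+2\gamma$. Consider the disjoint sets

$$L^0:=\{x_++y_+\le t\},\qquad L^1:=\{x>t,\ |y|\le\gamma t\},\qquad L^2:=\{|x|\le\gamma t,\ y>t\},$$

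and the three events

- $A$: every point $P_k$ lies in $L^0\cup L^1\cup L^2$;
- $B_X$: there is an $i$ with $X_i>c\max\{t,\max_{k\ne i}X_k\}$;
- $B_Y$: there is a $j$ with $Y_j>c\max\{t,\max_{k\ne j}Y_k\}$.

*The three events are likely.* By [SE1] and $\gamma t\to\infty$, a given point misses all three sets with probability

$$(2+o(1))G(t)-2G(t)\,\mathbf P(|Y_1|\le\gamma t)=o(G(t))=o(1/n).$$

Hence $\mathbf P(A)\to1$.

Put $m_i:=\max\{t,\max_{k\ne i}X_k\}$, which is independent of $X_i$. If $B_X$ fails, then either all the $X_k$ are at most $t$, or $m_i<X_i\le cm_i$ for some $i$. By Lemma 11(ii),

$$1-\mathbf P(B_X)\le(1-\kappa/n)^n+n\sup_{s\ge t}\,[G(s)-G(cs)]=e^{-\kappa}+o(1).$$

The same bound holds for $B_Y$.

*The three events together imply $V_0\le1$.* Let $i$ and $j$ be as in $B_X$ and $B_Y$. Then $X_i,Y_j>ct$, and so $P_i\in L^1$ and $P_j\in L^2$. Define $h(x,y):=x/X_i+y/Y_j$. We claim that

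$$h(P_k)<\frac{1+\gamma}{c}\le\min\{h(P_i),h(P_j)\}\qquad\text{for all }k\ne i,j.\tag{5}$$

Indeed, $h(P_i)$ and $h(P_j)$ are at least $1-\gamma/c=(1+\gamma)/c$. If $P_k\in L^0$, then $h(P_k)\le t/(ct)=1/c$. If $P_k\in L^1\cup L^2$, then one of the two terms of $h(P_k)$ is less than $1/c$, by $B_X$ or $B_Y$, and the other is at most $\gamma/c$. This proves (5).

Every positive form is a positive multiple of $h$ plus a nonnegative multiple of either $x$ or $y$. Let $k\ne i,j$. In the first case the form is larger at $P_i$ than at $P_k$, by (5) and $X_i>X_k$. In the second case it is likewise larger at $P_j$ than at $P_k$. So there are no positive vertices besides $P_i$ and $P_j$, and $V_0\le1$.

We conclude that $\limsup\rho_n\le2e^{-\kappa}$, where $\kappa$ is arbitrary. □

### 5.3. Poisson approximation

*Proof of Theorem 2.* Propositions 12 and 8 give (i). By Theorem 7 and Proposition 12, $\|\mathcal L(S_2^{(n)})-\mathrm{Poisson}(\mu_n)\|\to0$. By (i), $\mathrm{Poisson}(\mu_n)$ tends to $\mathrm{Poisson}(1/2)$ in norm. This gives (ii), and (iii) follows by looking at the mass at 0. □

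The same estimates cover pure and two-point ESS together, as in [9, Theorem 33].

**Corollary 13.** *If $F\in\mathcal{SE}$, then $\|\mathcal L(S_1^{(n)}+S_2^{(n)})-\mathrm{Poisson}(3/2)\|\to0$.*

*Proof.* Almost surely, $i$ is a pure ESS exactly when $R(i,i)$ is the largest entry of column $i$. The indicator $C_i$ of this event has mean $1/n$, and $C_iD_{ij}=0$ by Lemma 3. Apply Theorem 6 to all the $C_i$ and $D_{ij}$, taking two supports to be neighbors if they meet. Compared with (1), $b_2$ is unchanged and $b_1$ increases by $(1+4\mu_n)/n$. Both tend to 0, and $\lambda=1+\mu_n\to3/2$. □

## 6. Discussion

(a) *Sources.* Theorems 1, 2 and 9 and Corollary 13 are due to Hart, Rinott and Weiss [9]. Several ingredients also come from their paper and are reproved above:

- the identities in Lemma 4(ii);
- the choice of neighborhoods in the Chen–Stein method;
- the convexity comparison that opens the proof of Proposition 10 (their Lemma 11);
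- the scale $\gamma_t$ and the strips $L^1$ and $L^2$.

The picture behind Proposition 12 appears in [9] as informal motivation. Here it becomes a proof, because Propositions 5 and 8 require nothing more than $\rho_n\to0$.

Bounding the vertices of a hull by its coordinatewise maximal points, as in Lemma 4, is classical; see Devroye [4]. The moment bound (3) is due to Devroye [5]. Counting vertices through (2), and certifying a vertex by an empty half-plane, are standard devices; see Efron [6] and Bárány and Larman [2]. The order $\log\log n$ for exponential payoffs is due to Haigh [8] (see [9, Section 4.1]).

What we believe to be new is Proposition 5 with its consequence Theorem 7, the reduction of Theorem 2 to Proposition 12, and the short computations in Propositions 10 and 12.

(b) *The rate of approximation.* Since $\rho_n\le1$ and $\mu_n\le\frac12\log n$, the bound of Theorem 7 is $O(1/\mu_n)$, uniformly over all continuous $F$. The corresponding bound in [9, Theorem 13] is $O(1/\sqrt{\mu_n})$.

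(c) *Other distributions.* For any continuous $F$,

$$2\mu_n\ge\mathbf P(V_0\ge1)+\mathbf P(V_0\ge2)=1-1/n+\rho_n.$$

With Proposition 8, this shows that $\mu_n\to1/2$ if and only if $\rho_n\to0$. So in Theorem 2, just as in Theorem 1, conclusion (i) implies conclusions (ii) and (iii) with no assumption on the tail.

(d) *Larger supports.* Section 6(c) of [9] makes conjectures about ESS with support of size 3 or more when $F\in\mathcal{SE}$. We do not address them here.
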